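\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\THH}{THH}
\newcommand{\GLJ}{\mathrm{GL}_1^{\cJ}}
\newcommand{\Bcy}{B^{\mathrm{cy}}}
\newcommand{\Brep}{B^{\mathrm{rep}}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\sm}{\wedge}
\newcommand{\kup}{ku_{(p)}}
\newcommand{\KUp}{KU_{(p)}}
\newcommand{\Zp}{\bZ_{(p)}}
\newcommand{\Tbar}{\overline{T}}

\title[Log $\THH$ modulo the periodicity element]{Logarithmic topological Hochschild homology\\ modulo the periodicity element}
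\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rognes, Sagave and Schlichtkrull proved that the map $\ell\to\kup$ is formally log $\THH$-\'etale, and determined the $V(1)$-homotopy of the log $\THH$ of both spectra, with its suspension operator. We give a short proof of these theorems for all odd primes. Modulo the periodicity element, log $\THH$ is a free $\THH(\Zp)$-module on $1$ and one logarithmic differential. This reduces the theorems to B\"okstedt's calculation of $\THH(\bZ)$, with no further spectral sequence. The calculations of $V(1)_*\THH(\ell)$ by McClure--Staffeldt and of $V(1)_*\THH(ku)$ by Ausoni follow as well.
\end{abstract}

\keywords{Logarithmic ring spectrum, topological Hochschild homology, Adams summand}
\subjclass[2020]{55P43; 19D55}
\maketitle

\section{Introduction}
Let $E$ be a periodic commutative ring spectrum with connective cover $j\colon e\to E$. The graded units of $E$ induce a log structure $j_*\GLJ(E)$ on $e$. Its logarithmic topological Hochschild homology $\THH(e,j_*\GLJ(E))$ was introduced by Rognes, Sagave and Schlichtkrull in \cite{RSS15}. In \cite{RSS18} they studied it for $p$-local complex $K$-theory $\kup\to\KUp$ and for the Adams summand $\ell\to L$. This paper gives a new proof of the three main theorems of \cite{RSS18}, starting from the same definition.

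\subsection{The theorems}
Throughout, $p$ is an odd prime. We write $\pi_*\ell=\Zp[v]$ and $\pi_*\kup=\Zp[u]$, so that the inclusion of the Adams summand takes $v$ to $u^{p-1}$. Let $V(1)$ be the Smith--Toda complex $\bS/(p,v_1)$, and let $\sigma$ be the suspension operator of a circle action. The symbols $E(-)$, $P(-)$ and $P_h(-)$ denote exterior, polynomial and height $h$ truncated polynomial algebras over $\bF_p$.

\begin{theorem}[\cite{RSS18}]\label{thm:ell}
As an algebra,
\[
V(1)_*\THH(\ell,j_*\GLJ(L))\cong E(\lambda_1,d\log v)\otimes P(\kappa_1),
\]
where $\lambda_1$, $d\log v$ and $\kappa_1$ have degrees $2p-1$, $1$ and $2p$. Moreover, $\sigma\lambda_1=0$, $\sigma(d\log v)=0$ and $\sigma\kappa_1=\kappa_1\cdot d\log v$.
\end{theorem}

\begin{theorem}[\cite{RSS18}]\label{thm:etale}
The map $(\ell,j_*\GLJ(L))\to(\kup,j_*\GLJ(\KUp))$ is formally log $\THH$-\'etale. That is, it induces an equivalence
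\[
\kup\sm_\ell\THH(\ell,j_*\GLJ(L))\longrightarrow\THH(\kup,j_*\GLJ(\KUp)).
\]
\end{theorem}

\begin{theorem}[\cite{RSS18}]\label{thm:ku}
As an algebra,
\[
V(1)_*\THH(\kup,j_*\GLJ(\KUp))\cong P_{p-1}(u)\otimes E(\lambda_1,d\log u)\otimes P(\kappa_1),
\]
where $u$, $\lambda_1$, $d\log u$ and $\kappa_1$ have degrees $2$, $2p-1$, $1$ and $2p$. Moreover, $\sigma u=u\cdot d\log u$, $\sigma\lambda_1=0$, $\sigma(d\log u)=0$ and $\sigma\kappa_1=-\kappa_1\cdot d\log u$.
\end{theorem}

\subsection{Reduction modulo the periodicity element}
Let $T$ be either of the two log $\THH$ spectra, and let $x$ be $v$ or $u$ accordingly. The proofs rest on the equivalence
\begin{equation}\label{eq:main}
T/x\simeq\THH(\Zp)\{1,d\log x\}
\end{equation}
of Proposition~\ref{prop:reduction}. Since $V(1)\sm\ell\simeq\ell/(p,v)$, reducing \eqref{eq:main} modulo $p$ gives the algebra in Theorem~\ref{thm:ell}. The map in Theorem~\ref{thm:etale} can be tested modulo $u$, where it is the diagonal matrix with entries $1$ and $p-1$. Finally, in $V(1)_*(T/v)$ there is an explicit formula
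\[
\kappa_1=\sigma\epsilon-d\log v\cdot\epsilon,
\]
with $\epsilon\in V(1)_{2p-1}H\Zp$, from which $\sigma\kappa_1$ is read off.

\subsection{Relation to earlier work}
In \cite{RSS18} the log structure is first replaced by a smaller pre-log structure $D(x)$, using invariance under logification. The homology of its bar constructions is then computed with a graded Thom isomorphism. The algebra in Theorem~\ref{thm:ell} is found by comparing three K\"unneth spectral sequences, with infinitely many differentials and a multiplicative extension. The inputs are the calculations of both B\"okstedt \cite{Bok} and McClure--Staffeldt \cite{MS93}. The formula for $\sigma\kappa_1$ is deduced from Ausoni's work on $ku$. Of these ingredients we retain only B\"okstedt's calculation, and we do not use the localization sequence of \cite{RSS15}.

Zha \cite{Zha26} has extended the spectral sequence argument to $BP\langle n\rangle$. There are two other approaches to \'etaleness. Lundemo \cite{Lun21} shows that in the connective case it follows from the vanishing of log topological Andr\'e--Quillen homology, which Sagave \cite{Sag14} established for the Adams summand. Ausoni, Bay{\i}nd{\i}r and Moulinos \cite{ABM} prove it for root adjunctions, using a variant of log $\THH$ built from polynomial $E_2$ rings. The comparison of that variant with the original is carried out in \cite{RSS26}. We need neither of these theories.

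Several of our constructions are borrowed. The projection to weight zero comes from \cite[\S6]{RSS15}. Lemmas~\ref{lem:free}(ii) and~\ref{lem:positive} are forms of the analysis of the repletion map in \cite[\S\S6--7]{RSS15}, and we prove them directly. The ring spectrum $\Tbar$ below occurs in \cite[\S7]{RSS18}, and similarly in \cite{Zha26}, where it serves to transport differentials between spectral sequences. What we add is the observation that $\Tbar$ is at the same time $T/x$ and a free $\THH(\Zp)$-module, and the formula for $\kappa_1$. The calculus of $d\log$ classes in $\THH$ goes back to Hesselholt--Madsen \cite{HM03}.

\subsection{Organization}
Section~\ref{sec:bar} contains the definitions and one lemma about bar constructions, and Section~\ref{sec:reduction} proves \eqref{eq:main}. Theorems~\ref{thm:etale}, \ref{thm:ell} and~\ref{thm:ku} are proved in Sections~\ref{sec:etale}, \ref{sec:ell} and~\ref{sec:ku}, respectively. At the end of Section~\ref{sec:ku} we deduce the theorems of McClure--Staffeldt and Ausoni. This includes the case $p=3$ of Ausoni's theorem, which the derivation in \cite[\S8]{RSS18} leaves aside.

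\section{The bar constructions on the graded units}\label{sec:bar}
All constructions are derived, and all spectra are implicitly localized at $p$. The operator $\sigma$ on the homotopy of a spectrum with circle action is given by the $1$-cell in the stable splitting $S^1_+\simeq S^0\vee S^1$. It is a graded derivation for equivariant pairings, and $\sigma^2=0$ because $p$ is odd.

\subsection{Graded spaces and log \texorpdfstring{$\THH$}{THH}}
By a \emph{graded space} we mean a $\cJ$-space, or equivalently a space over $B\cJ\simeq QS^0$. Commutative $\cJ$-space monoids correspond to $E_\infty$ spaces over $B\cJ$ \cite[Theorem~1.7]{SS12}. Colimits and pullbacks are formed on underlying spaces, and the monoidal product of graded spaces is their cartesian product, graded by addition in $B\cJ$. We write $X_n$ for the part of $X$ of \emph{weight} $n\in\pi_0B\cJ=\bZ$.

We recall the formal properties of the adjoint functors $\bS^\cJ$ and $\Omega^\cJ$ between graded spaces and spectra; see \cite[\S4]{SS12} and \cite[\S2]{RSS15}. The left adjoint $\bS^\cJ$ is symmetric monoidal and takes a point of weight $n$ to an $n$-sphere. Thus $\bS^\cJ[X]=\bigvee_n\bS^\cJ[X_n]$ is graded by weight, and is connective if $X$ has no negative weights. A path component of $X_n$ determines a class in $\pi_n\bS^\cJ[X]$ up to sign, compatibly with products. The fiber of $\Omega^\cJ(E)$ over a point of weight $n$ is $\Omega^{\infty+n}E$. For a commutative ring spectrum $E$, the components corresponding to units of $\pi_*E$ form the grouplike submonoid $\GLJ(E)$.

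Let $e$ be a commutative ring spectrum and let $M\to\Omega^\cJ(e)$ be a map of graded $E_\infty$ spaces. The cyclic bar construction $\Bcy(M)$ is the tensor $S^1\otimes M$ in $E_\infty$ spaces. The replete bar construction $\Brep(M)$ is the pullback of $M\to M^\gp\leftarrow\Bcy(M^\gp)$. Put
\[
A=\bS^\cJ[M],\qquad C=\bS^\cJ[\Bcy(M)]=\THH(A),\qquad R=\bS^\cJ[\Brep(M)].
\]
By \cite[Definition~4.6]{RSS15}, log $\THH$ is the commutative ring spectrum with circle action
\[
T=\THH(e,M)=\THH(e)\sm_C R.
\]
(See the appendix of \cite{RSS15} for the homotopy invariance of the point-set model.)

\subsection{The direct image log structure}
Now let $E$ be a nonzero $p$-local commutative ring spectrum, and let $x\in\pi_dE$ be a unit of minimal positive degree. The degree $d$ is even. Let $j\colon e\to E$ be the connective cover, let $G=\GLJ(E)$, and let $M=j_*G$ be the pullback of $G\to\Omega^\cJ(E)\leftarrow\Omega^\cJ(e)$.

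The map $\Omega^\cJ(e)\to\Omega^\cJ(E)$ is an equivalence in non-negative weights, and misses the units in negative weights. Hence $M=G_{\geq0}$. Inverting $x$ in $M$ gives $G$, so $M^\gp=G$ by the group completion theorem. Therefore
\[
\Brep(M)=\Bcy(G)_{\geq0}.
\]
Choose a point of $M_d$ representing $x$. It gives a lift of $x$ to $\pi_dA$, which becomes a unit in $\pi_*\bS^\cJ[G]$. We denote both the point and the lift by $x$.

\begin{definition}
Let $d\log x=x^{-1}\sigma x\in\pi_1R_0$, where the product is formed in $\pi_*\bS^\cJ[\Bcy(G)]$.
\end{definition}

Classes of odd degree square to zero, so the Leibniz rule gives
\begin{equation}\label{eq:dlog}
\sigma x=d\log x\cdot x,\qquad \sigma(d\log x)=0,\qquad d\log(\pm x^n)=n\,d\log x.
\end{equation}

\begin{lemma}\label{lem:free}
\begin{enumerate}[(i)]
\item The $A$-module $A_{>0}$ and the $R$-module $R_{>0}$ are free on the class $x$.
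\item The $C_0$-module $R_0$ is free on the classes $1$ and $d\log x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The rings $A$ and $R$ are the non-negative parts of $\bS^\cJ[G]$ and $\bS^\cJ[\Bcy(G)]$. Both of these are concentrated in weights divisible by $d$, and contain $x$ as a unit of weight $d$.

(ii) Grouplike $E_\infty$ spaces correspond to connective spectra. Under this correspondence $G_0\to G\to d\bZ$ is a cofiber sequence and $\Bcy$ is the exact functor $S^1_+\sm(-)$. Hence
\[
\Bcy(G_0)\longrightarrow\Bcy(G)\longrightarrow\Bcy(d\bZ)
\]
is a principal fibration. The weight $d$ component of the base is equivalent to a circle. Its fundamental group $H_1(S^1;d\bZ)$ is generated by the $S^1$-orbit of the point $d$. The orbit of $x$ lifts this orbit, and so trivializes the fibration in weight $d$. In other words,
\[
\Bcy(G_0)\times S^1\times\{x\}\longrightarrow\Bcy(G)_d,\qquad (a,z,x)\longmapsto a\cdot(zx),
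\]
is an equivalence. The circle acts on $\Bcy(G)$ as a graded space, so this is a map of graded spaces in which the factor $S^1$ is trivially graded. Since $\Bcy(G_0)=\Bcy(M)_0$, applying $\bS^\cJ$ gives a $C_0$-linear equivalence $C_0\sm S^1_+\sm S^d\to R_d$. Thus $R_d$ is free on $x$ and $\sigma x$. Now multiply by $x^{-1}$.
\end{proof}

\section{Logarithmic \texorpdfstring{$\THH$}{THH} modulo the periodicity element}\label{sec:reduction}
For non-negatively graded spectra we have $(X\sm Y)_0=X_0\sm Y_0$, and the projection $X\to X_0$ is a symmetric monoidal natural transformation. We obtain compatible maps of commutative ring spectra $A\to A_0$, $C\to C_0$ and $R\to R_0$. The second is $\THH$ of the first, and the last two are equivariant. Define
\[
\bar e=e\sm_AA_0\qquad\text{and}\qquad\Tbar=T\sm_RR_0=\THH(e)\sm_CR_0.
\]
By Lemma~\ref{lem:free}(i), the underlying $e$-module of $\bar e$ is $e/x$. In particular, $\bar e\simeq H\Zp$ for $e=\ell$ and for $e=\kup$. The ring map $r\colon T\to\Tbar$ extends to a cofiber sequence
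\begin{equation}\label{eq:cofiber}
T\xrightarrow{\ r\ }\Tbar\xrightarrow{\ q\ }W
\end{equation}
of $T$-modules with compatible circle action. These definitions do not involve $x$ or $d$, so they are natural for all maps of periodic ring spectra.

\begin{proposition}\label{prop:reduction}
\begin{enumerate}[(i)]
\item The map $r$ induces a natural equivalence of commutative $\bar e$-algebras $\bar e\sm_eT\to\Tbar$.
\item There is a natural equivariant ring map $\THH(\bar e)\to\Tbar$, extending $\bar e\to\Tbar$. It makes $\Tbar$ a free $\THH(\bar e)$-module on $1$ and $d\log x$.
\item The $T$-module $W$ is free on a class $w$ of degree $d+1$ with $\sigma w=d\log x\cdot w$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:free}(i), the map $A_{>0}\sm_AR\to R_{>0}$ is an equivalence. Hence so is $A_0\sm_AR\to R_0$, and
\[
\bar e\sm_eT\simeq A_0\sm_AT\simeq(A_0\sm_AR)\sm_RT\simeq\Tbar.
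\]

(ii) As $\THH$ preserves pushouts, $\THH(\bar e)\simeq\THH(e)\sm_CC_0$. Therefore $\Tbar\simeq\THH(\bar e)\sm_{C_0}R_0$, and Lemma~\ref{lem:free}(ii) applies.

(iii) The fiber of $r$ is $T\sm_RR_{>0}$. It is free on $x$ by Lemma~\ref{lem:free}(i), and $\sigma x=d\log x\cdot x$ holds already in $\pi_*R_{>0}$. Let $w$ be the suspension of $x$. We put the suspension coordinate on the right, so that no signs arise from $\sigma$ or from left multiplication.
\end{proof}

\section{Base change along the inclusion of the Adams summand}\label{sec:etale}
From now on $T$, $\Tbar$, $W$ and so on refer to $\ell$, and primed symbols refer to $\kup$. The inclusion of the Adams summand is the connective cover of a map of commutative ring spectra $L\to\KUp$; see \cite[\S4]{Sag14}. It takes the point $v\in M$ to the component of $u^{p-1}\in M'$. Hence $v\in\pi_*A$ maps to $\pm u^{p-1}\in\pi_*A'$, and \eqref{eq:dlog} gives
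\begin{equation}\label{eq:tame}
d\log v\longmapsto(p-1)\,d\log u.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:etale}]
Let $N$ be the cofiber of $\kup\sm_\ell T\to T'$. The map $\ell/v\to\kup/u$ is an equivalence, both sides being $H\Zp$. So by Proposition~\ref{prop:reduction}(i), $N/u=H\Zp\sm_{\kup}N$ is the cofiber of $\Tbar\to\Tbar{}'$. By Proposition~\ref{prop:reduction}(ii) and \eqref{eq:tame}, this is a map of free $\THH(\Zp)$-modules with the invertible matrix $\operatorname{diag}(1,p-1)$. Thus $N/u$ is trivial, and $u$ acts invertibly on $\pi_*N$. Since $N$ is connective, it is trivial.
\end{proof}

\section{The calculation for the Adams summand}\label{sec:ell}

\begin{notation}
Let $H=H\bF_p$. The equivalence $V(1)\sm\ell\simeq H$ gives, for each $\ell$-module $X$, an isomorphism $V(1)_*X\cong\pi_*(H\sm_\ell X)$ that factors through $H_*X$. In particular, $V(1)_*X\to H_*X$ is injective. If $X$ is a commutative $\ell$-algebra, the isomorphism makes $V(1)_*X$ a graded commutative algebra. For $p\geq5$ this is the structure defined by the product on $V(1)$, and for $p=3$ it is the convention of \cite{RSS18}. If $X$ is a commutative $H\Zp$-algebra, we write
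\[
c\colon V(1)_*X\cong\pi_*(H\sm_\ell X)\longrightarrow\pi_*(H\sm_{H\Zp}X)
\]
for the canonical algebra homomorphism.
\end{notation}

The following is our only computational input. Published proofs of its two parts can be found in \cite{LM00} and \cite[Theorem~5.12]{AR05}.

\begin{theorem}[B\"okstedt \cite{Bok}]
The group $\pi_{2p-1}\THH(\Zp)$ is cyclic of order $p$, and $\pi_{2p}\THH(\Zp)=0$. In mod $p$ homology,
\[
H_*\THH(\Zp)=H_*H\Zp\otimes E(\sigma\bar\xi_1)\otimes P(\sigma\bar\tau_1),
\]
where $\bar\xi_1$ and $\bar\tau_1$ span $H_*H\Zp$ in degrees $2p-2$ and $2p-1$.
\end{theorem}

Let $\lambda$ generate $\pi_{2p-1}\THH(\Zp)$. The homology above is free over $H_*H\Zp$, so base change along $H\sm H\Zp\to H$ gives
\[
\pi_*(H\sm_{H\Zp}\THH(\Zp))=E(\lambda)\otimes P(\mu),
\]
with $\mu$ the image of $\sigma\bar\tau_1$. Since $V(1)\sm H\Zp\simeq H\sm_\ell\ell/v\simeq H\vee\Sigma^{2p-1}H$, there is a unique $\epsilon\in V(1)_{2p-1}H\Zp$ that maps to $\bar\tau_1$ in homology. Its images in $V(1)_*\THH(\Zp)$ and $V(1)_*\Tbar$ satisfy
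\begin{equation}\label{eq:epsilon}
c(\epsilon)=0\qquad\text{and}\qquad c(\sigma\epsilon)=\mu.
\end{equation}
The first equation holds because $\pi_{2p-1}H=0$, and the second because $c$ factors through homology.

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Write $\delta=d\log v$. By parts (i) and (ii) of Proposition~\ref{prop:reduction}, the composite
\begin{equation}\label{eq:iso}
V(1)_*T\xrightarrow{\ r\ }V(1)_*\Tbar\xrightarrow{\ c\ }\pi_*(H\sm_{H\Zp}\Tbar)=E(\lambda,\delta)\otimes P(\mu)
\end{equation}
is an isomorphism of algebras. This gives the algebra structure, and shows that $r$ is injective in $V(1)$-homotopy. We have $\sigma\delta=0$ by \eqref{eq:dlog}. It remains to evaluate $\sigma$ on the preimages $\lambda_1$ and $\kappa_1$ of $\lambda$ and $\mu$. We find these from the cofiber sequence \eqref{eq:cofiber}.

The group $\pi_{2p-1}W\cong\pi_0T\cong\pi_0\Tbar\cong\Zp$ is torsion-free. Hence the torsion class $\lambda\in\pi_{2p-1}\Tbar$ lifts to $T$, and the lift reduces to $\lambda_1$. Then $r(\sigma\lambda_1)=\sigma\lambda$ comes from $\pi_{2p}\THH(\Zp)=0$, so $\sigma\lambda_1=0$.

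The group $V(1)_{2p-1}W$ is spanned by $w$, so $q(\epsilon)=aw$ for some $a\in\bF_p$. Since $q$ is equivariant and $T$-linear, Proposition~\ref{prop:reduction}(iii) gives
\[
q(\sigma\epsilon-\delta\epsilon)=a(\sigma w-\delta w)=0.
\]
Thus $\sigma\epsilon-\delta\epsilon$ lies in the image of $r$. By \eqref{eq:epsilon} it is sent to $\mu$ by $c$, and therefore
\begin{equation}\label{eq:kappa}
r(\kappa_1)=\sigma\epsilon-\delta\epsilon.
\end{equation}
Using $\sigma^2=0$, $\sigma\delta=0$ and $\delta^2=0$, we get
\[
r(\sigma\kappa_1)=-\sigma(\delta\epsilon)=\delta\cdot\sigma\epsilon=r(\delta\kappa_1).
\]
Hence $\sigma\kappa_1=\kappa_1\cdot d\log v$. The Leibniz rule was applied only to the action of $\pi_*T$ on $V(1)_*\Tbar$, so the argument is valid for $p=3$ as well.
\end{proof}

\section{The calculation for connective complex \texorpdfstring{$K$}{K}-theory}\label{sec:ku}

\begin{proof}[Proof of Theorem~\ref{thm:ku}]
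Theorem~\ref{thm:etale} gives an equivalence of commutative $H$-algebras $H\sm_\ell T'\simeq(H\sm_\ell\kup)\sm_H(H\sm_\ell T)$. Since $\Zp[u]$ is free over $\Zp[v]$, we obtain
\[
V(1)_*T'\cong P_{p-1}(u)\otimes V(1)_*T.
\]
By \eqref{eq:tame}, the class $d\log v$ corresponds to $-d\log u$. The algebra structure and the values of $\sigma$ on $\lambda_1$ and $\kappa_1$ now follow from Theorem~\ref{thm:ell}, because $T\to T'$ is equivariant. The values on $u$ and $d\log u$ are given by \eqref{eq:dlog}.
\end{proof}

\subsection{Application to ordinary \texorpdfstring{$\THH$}{THH}}
The three theorems are now proved. We finish by showing that \eqref{eq:kappa} also determines the ordinary $\THH$ of $\ell$ and $\kup$. H\"oning \cite{Hon20} has given another derivation of Ausoni's theorem, by a Brun spectral sequence. Her differential $d(\mu_1)=u^{p-2}\sigma u$ is the counterpart of the first formula in \eqref{eq:boundary} below.

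Following \cite{Aus05}, let $\Theta_*$ be the graded commutative $P(\mu_2)$-algebra, with $|\mu_2|=2p^2$, that has generators $a_i$ and $b_i$ of degrees $2pi+3$ and $2pi+2$ for $0\leq i\leq p-1$, and relations
\begin{gather*}
a_ia_j=0,\qquad a_ib_j=ua_{i+j},\qquad b_ib_j=ub_{i+j},\\
u^{p-2}b_j=0,\qquad u^{p-2}a_i=0\quad\text{if } i\neq p-1.
\end{gather*}
Here $u=b_0$, $a_{i+p}=\mu_2a_i$ and $b_{i+p}=\mu_2b_i$.

\begin{theorem}[McClure--Staffeldt \cite{MS93}, Ausoni \cite{Aus05}]\label{thm:ordinary}
For $p\geq3$ there are algebra isomorphisms
\[
V(1)_*\THH(\ell)\cong E(\lambda_1,\lambda_2)\otimes P(\mu_2),\qquad V(1)_*\THH(\kup)\cong E(\lambda_1)\otimes\Theta_*,
\]
where $|\lambda_2|=2p^2-1$.
\end{theorem}

\begin{lemma}\label{lem:positive}
In the setting of Section~\ref{sec:bar}, the map $C_{>0}\to R_{>0}$ is an equivalence.
\end{lemma}

\begin{proof}
The homotopy orbits of $G_0$ on $M$ and $G$ are $d\bN_0$ and $d\bZ$. These are pushouts of $E_\infty$ spaces along $G_0\to *$, and $\Bcy$ preserves pushouts. So on homotopy orbits for the grouplike monoid $\Bcy(G_0)$, the map $\Bcy(M)\to\Bcy(G)$ induces $\Bcy(d\bN_0)\to\Bcy(d\bZ)$. In each positive weight the latter is an equivalence between circles \cite[Propositions~3.20 and~3.21]{Rog09}. Hence the former is an equivalence in positive weights.
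\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
By the lemma, the canonical map $\rho\colon\THH(\ell)\to T$ identifies the fiber $\THH(\ell)\sm_CC_{>0}$ of $\THH(\ell)\to\THH(\Zp)$ with the fiber of $r$, which is a free $T$-module on $v$. This gives a long exact sequence
\[
\cdots\to V(1)_{*-2p+2}T\xrightarrow{\,\iota\,}V(1)_*\THH(\ell)\to V(1)_*\THH(\Zp)\xrightarrow{\,q\,}V(1)_*W\to\cdots
\]
with $\iota(1)=v$, $\rho\iota(y)=vy$ and $z\cdot\iota(y)=\iota(\rho(z)y)$. The same holds for $\kup$, with $u$ in place of $v$.

We regard $V(1)_*T$ as a subalgebra of $V(1)_*\Tbar$. By \eqref{eq:epsilon}, $\epsilon$ is a nonzero element of the kernel of $c$, so by \eqref{eq:iso} it lies outside this subalgebra. Thus $q(\epsilon)=aw$ with $a\neq0$, and $V(1)_*\Tbar$ is free over $V(1)_*T$ on $1$ and $\epsilon$. By \eqref{eq:kappa} it equals $E(\lambda,\epsilon,\delta)\otimes P(\sigma\epsilon)$. Counting dimensions with Proposition~\ref{prop:reduction}(ii) gives $V(1)_*\THH(\Zp)=E(\lambda,\epsilon)\otimes P(\sigma\epsilon)$. Expanding the powers of $\sigma\epsilon=\kappa_1+\delta\epsilon$, we find
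\begin{equation}\label{eq:boundary}
q\bigl((\sigma\epsilon)^k\bigr)=ak\,\kappa_1^{k-1}\delta w,\qquad q\bigl((\sigma\epsilon)^k\epsilon\bigr)=a\,\kappa_1^kw.
\end{equation}
By naturality these formulas hold for $q'$, with $\delta=-d\log u$ and with $\pm u^{p-2}w'$ in place of $w$. Both maps are $E(\lambda)$-linear, so on $V(1)_*\THH(\Zp)$ both have kernel $E(\lambda)\otimes P((\sigma\epsilon)^p)$. Lift $\lambda$ and $(\sigma\epsilon)^p$ to classes $\lambda_1$ and $\mu_2$ in $V(1)_*\THH(\ell)$. The injectivity of $r$ shows that $\rho(\lambda_1)=\lambda_1$ and $\rho(\mu_2)=\kappa_1^p$.

The exact sequence now shows that $V(1)_*\THH(\ell)$ is free over $E(\lambda_1)\otimes P(\mu_2)$ on $1$ and $\lambda_2=\iota(\kappa_1^{p-1}\delta)$. As $\lambda_2$ has odd degree $2p^2-1$, this proves the first claim.

For $\kup$, put $a_i=\iota'(\kappa_1^i\,d\log u)$ and $b_i=\iota'(\kappa_1^i)$. The exact sequence shows that $V(1)_*\THH(\kup)$ is free over $E(\lambda_1)\otimes P(\mu_2)$ on
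\[
1,\qquad u^{p-2}a_{p-1},\qquad u^ma_i,\quad u^mb_i\qquad(0\leq m\leq p-3,\ 0\leq i\leq p-1).
\]
The first three relations of $\Theta_*$ hold because $\iota'(y)\iota'(z)=\iota'(uyz)$, and the last two hold by \eqref{eq:boundary}. We get an algebra homomorphism $E(\lambda_1)\otimes\Theta_*\to V(1)_*\THH(\kup)$. The relations imply that the displayed monomials span $\Theta_*$ over $P(\mu_2)$, so it is an isomorphism.
\end{proof}

\end{document}
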